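\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}
\title{\bf Good slopes and lifted planes:\\
a short proof of rigidity over odd prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $e\ge2$. An element $m$ of $\Z/p^e\Z$ is a
good slope of a permutation $f$ when $f(x)+mx$ is again a permutation.
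Bhunia proved that a permutation which fails to preserve some congruence
has at most $3^{e-1}$ good slopes if $p=3$, and at most
$(p-1)^2p^{e-2}/2$ if $p\ge5$. We give a short proof of this theorem and
of the accompanying bounds for linear forms, with the same constants. In
the critical case of the induction, we rescale a small part of the graph
of $f$ to obtain $p^2$ points modulo $p^2$ that control the good slopes.
The only result quoted is the R\'edei--Megyesi theorem over $\F_p$.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and an exponent $e\ge2$, and put
$\Z_{p^e}=\Z/p^e\Z$. Given a permutation $f$ of this ring, we call $m$ a
\emph{good slope} if $x\mapsto f(x)+mx$ is bijective, and we denote the
set of good slopes by $D_{p^e}(f)$. We say that $f$ is
\emph{congruence-preserving} if, for each $k\le e$, the residue of $f(x)$
modulo $p^k$ is determined by that of $x$. In that case, fixing the digits
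of $x$ in base $p$ below position $k$ turns digit $k$ of $f(x)$ into a
function $\F_p\to\F_p$ of digit $k$ of $x$. These functions are the
\emph{digit maps} of $f$. The \emph{multiplier} of an affine map
$t\mapsto\alpha t+\beta$ is $\alpha$.

Over $\F_p$, a map with more than $(p-3)/2$ good slopes is affine. This is
the theorem of R\'edei and Megyesi \cite{Redei}, for which Lov\'asz and
Schrijver \cite{LS} and Somlai \cite{Somlai} gave further proofs. Its
extension to other finite fields is the subject of \cite{Ball,BBBSS}.
Over residue rings, good slopes enter the construction of orthogonal
quantum Latin squares by Ball and Simoens \cite{BS}. Bhunia
\cite{Extremal} showed that their number is at most $\varphi(p^e)$, where
$\varphi$ is Euler's function. The main theorem of his second paper
\cite[Theorem~3.1]{Gaps} implies that more than $\varphi(p^e)/2$ good
slopes force congruence preservation.

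In this paper, we reprove that theorem in full. The original proof,
which is the only one we know, runs through Sections~4 to~7 of
\cite{Gaps}. It counts the linear forms that are bijective on the graph of
$f$, grouped into classes by their reductions modulo $p$. The difficult
case is that of a class with many such forms. There, the proof first
reduces to a permutation that preserves no nontrivial congruence, and it
distinguishes cases according to the reduction of the graph modulo $p$.
It then determines the behaviour of every digit, by means of a calculus of
maps with affine digits, a single-cycle lemma and the connectivity of a
bipartite graph.

We replace these steps by one local construction. An extremal choice
singles out a part of the graph which, after each coordinate is divided
by a suitable power of $p$, becomes a set of $p^2$ points of $\Z_{p^2}^2$
with distinct reductions modulo $p$. Such a set is a \emph{lifted plane},
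and a bound for lifted planes yields the bound for $f$. The construction
also covers $e=2$, so that the induction starts at the trivial exponent
$1$. Lifted planes become easier as well. Applying one quadratic relation
twice makes the carry polynomial, the higher moments and the grid
argument of \cite[Lemmas~4.8 and~4.10--4.13]{Gaps} unnecessary.

Several ingredients are due to Bhunia, and we prove them again here. The
use of linear forms, their classes and lifted planes comes from
\cite{Gaps}. Lemmas~\ref{lem:basic}(iii) and~\ref{lem:empty} are versions
of \cite[Proposition~7.3 and Theorem~3.1]{Extremal}. The quadratic
relation is \cite[Lemma~6.1]{Gaps}, and the slices in
Section~\ref{sec:induction} are those of \cite[Lemma~5.6]{Gaps}. The two
kinds of blocks in Section~\ref{sec:large} appear in the proof of
\cite[Lemma~5.15]{Gaps}, and the final count in that section parallels
\cite[Corollary~5.16 and Lemma~5.17]{Gaps}. What is new is the
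construction in Lemma~\ref{lem:extract} and the shorter treatment of
lifted planes.

Section~\ref{sec:prelim} introduces good forms on arbitrary sets of
points. The theorem is stated in Section~\ref{sec:main}, where we also
deduce the classification of permutations with many good slopes.
Section~\ref{sec:planes} treats lifted planes, Section~\ref{sec:large}
contains the construction, and Section~\ref{sec:induction} carries out
the induction. Section~\ref{sec:questions} comments on what is left open.

\section{Preliminaries}\label{sec:prelim}

In this section, we set up the language of good forms and prove two
lemmas about them. We allow $e\ge1$ and write $R=\Z_{p^e}$. Residues
modulo $p$ are marked with a bar. For $z\in R$, let $\nu(z)$ be the
largest $k\le e$ with $z\in p^kR$. We use the following theorem, see
\cite[Theorem~$24'$]{Redei} or \cite[Theorem~1]{LS}.

\begin{theorem}[R\'edei--Megyesi]\label{thm:RM}
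If $p$ points of $\F_p^2$ are not collinear, then the lines joining them
have at least $(p+3)/2$ different directions.
\end{theorem}

Thus, if $\sigma:\F_p\to\F_p$ is not affine, then $at+b\sigma(t)$ is a
permutation for at most $(p-1)/2$ of the $p+1$ ratios $[a:b]$, and $[1:0]$
is one of them. In particular, $t+h\sigma(t)$ is a permutation for at most
$(p-1)/2$ values of $h$, and $\sigma(t)+ht$ is a permutation for at most
$(p-3)/2$ values.

By a \emph{form} we mean a linear map $R^2\to R$ that is nonzero modulo
$p$. Forms are always counted up to multiplication by units. Two forms
belong to the same \emph{class} if their reductions modulo $p$ are
proportional. There are $p+1$ classes, with $p^{e-1}$ forms in each. Any
two forms $X,Y$ from different classes can serve as coordinates on $R^2$.
The class of $Y$ then consists of the forms $Y+phX$ with
$h\in\Z_{p^{e-1}}$, and the remaining forms are $X+hY$ with $h\in R$.

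Let $S\subseteq R^2$ be a set of $p^e$ points. A form is \emph{good} on
$S$ if it maps $S$ bijectively onto $R$. The \emph{count} $n_\delta(S)$ of
a class $\delta$ is its number of good forms, and $N(S)$ is the sum of all
counts. A class is \emph{empty} if none of its forms is good, and
\emph{full} if all of them are. We call $S$ \emph{mixed} if some class is
neither empty nor full. For $e=1$, no set is mixed. Translating $S$
affects none of these notions.

A \emph{fibre of $L$ modulo $p^k$} is the set of points of $S$ at which
the form $L$ has a given residue modulo $p^k$. When a pair of points of
$S$ is understood, $\Delta L$ is the difference of the values of $L$ at
these points.

\begin{lemma}\label{lem:basic}
Let $Y$ be good on $S$, and let $X$ be a form outside its class.
\begin{enumerate}
\item Every fibre of $Y$ modulo $p^k$ has $p^{e-k}$ points. Hence, any
$p^{e-k}$ points of $S$ on which $Y$ is constant modulo $p^k$ make up a
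whole fibre.
\item Let $s\ge1$. The forms $Y+p^shX$ with $h\in R$ are all good if and
only if $\nu(\Delta Y)<\nu(\Delta X)+s$ for every pair of distinct points
of $S$.
\item If the class of $Y$ is full, then $S$ is not mixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $Y$ is bijective on $S$. For (ii), note that
$\Delta Y\ne0$ for distinct points. The equation
$\Delta Y+p^sh\Delta X=0$ therefore has a solution $h$ exactly when
$\nu(\Delta Y)\ge\nu(\Delta X)+s$.

Let the class of $Y$ be full. By (ii), $\nu(\Delta Y)\le\nu(\Delta X)$ for
all pairs, and so $\nu(\Delta Y)\le\nu(\Delta M)$ for every form $M$. A
good form $L$ is thus constant modulo $p^k$ on the fibres of $Y$ modulo
$p^k$. By (i), the two forms have the same fibres for every $k$. Hence,
$\nu(\Delta L)=\nu(\Delta Y)\le\nu(\Delta M)$ for every $M$, and (ii)
shows that the class of $L$ is full.
\end{proof}

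\begin{lemma}\label{lem:empty}
At least one class is empty on $S$.
\end{lemma}

\begin{proof}
Put $s_k=\sum_{0\le t<p^k}t^{p-1}$. Since $p$ is odd, the binomial theorem
gives $\sum_{a=0}^{p-1}(t+ap^k)^{p-1}\equiv pt^{p-1}\pmod{p^{k+1}}$ for
$k\ge1$. Thus, $s_{k+1}\equiv ps_k\pmod{p^{k+1}}$. As
$s_1\equiv-1\pmod p$, we get $s_e=-p^{e-1}\ne0$ in $R$.

Suppose that no class is empty, and choose coordinates with $X$ good.
Then, $Y+mX$ is good for $p$ values of $m$ with distinct residues modulo
$p$. These values are roots of the polynomial
$\sum_S(Y+TX)^{p-1}-s_e\in R[T]$, whose degree is less than $p$. Their
Vandermonde determinant is a unit, so the polynomial is zero. But its
coefficient of $T^{p-1}$ is $\sum_SX^{p-1}=s_e\ne0$.
\end{proof}

\section{The bounds and the classification}\label{sec:main}

In this section, we state the main theorem and derive it from a statement
about mixed sets, which is proved in Section~\ref{sec:induction}. For a
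permutation $f$ of $R$, let $d_0(f)$ be the number of its good slopes in
$pR$, and put $N(f)=|D_{p^e}(f)|+d_0(f^{-1})$.

\begin{theorem}[Bhunia {\cite[Theorem~3.1]{Gaps}}]\label{thm:main}
Let $e\ge2$, and suppose that the permutation $f$ of $\Z_{p^e}$ is not
congruence-preserving.
\begin{enumerate}
\item For $p=3$, we have $|D_{3^e}(f)|\le3^{e-1}$ and
$N(f)\le4\cdot3^{e-2}$. For each $e$, some such $f$ gives equality in
both.
\item For $p\ge5$, we have $|D_{p^e}(f)|\le\frac{(p-1)^2}2p^{e-2}$ and
$N(f)\le\frac{p(p-1)}2p^{e-2}$.
\end{enumerate}
In particular, $|D_{p^e}(f)|\le\varphi(p^e)/2$.
\end{theorem}

To treat all odd primes together, put
$$
(U,V)=(3,4)\quad\text{if }p=3,\qquad
(U,V)=\Bigl(\frac{(p-1)^2}2,\ \frac{p(p-1)}2\Bigr)\quad\text{if }p\ge5.
$$
In both cases, $(p-1)^2/2\le(p-1)V/p\le U\le V$.

\begin{theorem}\label{thm:sets}
Every mixed set $S\subseteq R^2$ of $p^e$ points satisfies
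\begin{equation}\label{eq:bounds}
N(S)\le Vp^{e-2},\qquad
N(S)-n_\delta(S)\le Up^{e-2}\quad\text{for every nonempty class }\delta.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:sets}]
Let $S$ be the graph of $f$, with $X=x$ and $Y=f(x)$. The form $X$ is
good. Since $f$ is not congruence-preserving, some pair has
$\nu(\Delta Y)<\nu(\Delta X)$. By Lemma~\ref{lem:basic}(ii), with the
coordinates exchanged, the class $\delta$ of $X$ is not full. Hence, $S$
is mixed. The forms outside $\delta$ are $Y+mX$, and those in $\delta$ are
$X+mY$ with $m\in pR$. Thus, $N(S)-n_\delta(S)=|D_{p^e}(f)|$ and
$n_\delta(S)=d_0(f^{-1})$, and \eqref{eq:bounds} gives the upper bounds.

For equality when $p=3$, we use \cite[Examples~4.15 and~4.20]{Gaps}. Let
$g$ take the values $0,1,2,4,3,6,5,8,7$ at $0,\dots,8$. Modulo $9$, the
values of $g(u)+2u$ are $0,3,6,1,2,7,8,4,5$, and those of $g(u)+5u$ are
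$0,6,3,1,5,4,8,7,2$. So $X$, $Y$, $Y+2X$ and $Y+5X$ are good on the graph
of $g$ over $\Z_9$. Define $f(u+9t)=g(u)+18t$ on $\Z_{3^e}$, where
$0\le u<9$ and $0\le t<3^{e-2}$. Let $aX+bY$ be congruent modulo $9$ to
one of these four forms. Its value $au+bg(u)+9(a+2b)t$ determines $u$, and
then $t$, because $a+2b$ is a unit. Hence, $f$ is a permutation with
$|D_{3^e}(f)|\ge3^{e-1}$ and $N(f)\ge4\cdot3^{e-2}$. It is not
congruence-preserving, as $f(0)=0$ and $f(3)=4$.
\end{proof}

The classification \cite[Corollary~3.2]{Gaps} follows as in that paper.

\begin{corollary}\label{cor:half}
For $e\ge2$, the following conditions on a permutation $f$ of $\Z_{p^e}$
are equivalent.
\begin{enumerate}
\item It has more than $p^e/2$ good slopes.
\item It has more than $\varphi(p^e)/2$ good slopes.
\item It is congruence-preserving, its digit maps are affine, and the set
$\Lambda$ of their multipliers has at most $(p-1)/2$ elements.
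\end{enumerate}
When they hold, $m$ is a good slope exactly if $-\bar m\notin\Lambda$.
\end{corollary}

\begin{proof}
Let $f$ be congruence-preserving. Then, so is $f(x)+mx$. A carry depends
only on the lower digits, so the digit maps of $f(x)+mx$ are the maps
$\sigma(t)+\bar mt$ up to additive constants, where $\sigma$ runs over the
digit maps of $f$. A congruence-preserving map is bijective exactly when
all its digit maps are. Indeed, bijective digit maps allow us to recover
the digits of $x$ one by one, and a bijection induces a bijection modulo
every $p^k$. Thus, $m$ is good exactly when $\bar m$ lies in the set $T$
of common good slopes of the digit maps.

Under (iii), we have $T=\F_p\setminus(-\Lambda)$ and $|T|>p/2$. This gives
(i) and the last assertion, and (i) implies (ii). Under (ii),
Theorem~\ref{thm:main} shows that $f$ is congruence-preserving, and so
$|T|\ge(p+1)/2$. By Theorem~\ref{thm:RM}, the digit maps are affine, and
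$|\Lambda|=p-|T|\le(p-1)/2$.
\end{proof}

\section{Lifted planes modulo \texorpdfstring{$p^2$}{p squared}}\label{sec:planes}

In this section, $e=2$ and $\Gamma\subseteq\Z_{p^2}^2$ is a lifted plane,
that is, a set that reduction modulo $p$ maps bijectively onto $\F_p^2$.
For coordinates $X,Y$, let $P_{ij}$ be the point of $\Gamma$ with
$(\bar X,\bar Y)=(i,j)$. We can write
$$
X(P_{ij})=\xi_i+p\sigma_i(j),
$$
where $\xi_i\in\Z_{p^2}$ and $\sigma_i:\F_p\to\F_p$ satisfies
$\sigma_i(0)=0$. The form $X+phY$ takes the value
$\xi_i+p(\sigma_i(j)+hj)$ at $P_{ij}$. Hence, it is good exactly when
$j\mapsto\sigma_i(j)+hj$ is a permutation for every $i$.

We call the class of $X$ \emph{rigid} if, for each fibre of $X$ modulo
$p$, some form of this class is constant on that fibre. This depends only
on the class, and it means that $\sigma_i(j)=\alpha_ij$ for suitable
$\alpha_i\in\F_p$. A class that is not rigid has count at most $(p-3)/2$,
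by Theorem~\ref{thm:RM}. A rigid class has count
$p-|\{\alpha_i:i\in\F_p\}|\le p-1$. For a rigid class, put
$\alpha=\sum_i\alpha_i$. If its count is $p-1$, then the $\alpha_i$ are
all equal, and so $\alpha=0$. Replacing $Y$ by $Y+mX$ does not change the
$\alpha_i$, because $pX$ is constant on each fibre of $X$ modulo $p$.

\begin{lemma}\label{lem:quadratic}
Let the classes of $X$ and $Y$ be rigid, and write
$$
P_{ij}=(\xi_i+p\alpha_ij,\ \eta_j+p\beta_ji),\qquad
\alpha=\sum_i\alpha_i,\quad\beta=\sum_j\beta_j.
$$
If $Y+mX$ is good and $c=\bar m\ne0$, then $\alpha c^2-c+\beta=0$.
\end{lemma}

\begin{proof}
For $z\in\{0,1\}$, we sum $Y+mX$ over the points $P_{ij}$ with $j+ci=z$.
As the form is good, the sum is $\sum_{t=0}^{p-1}(z+pt)=pz$ in $\Z_{p^2}$.
Every $i$ and every $j$ occurs once among these points. Hence,
$$
pz=\sum_j\eta_j+m\sum_i\xi_i
+p\Bigl(\sum_j\beta_j\frac{z-j}c+c\sum_i\alpha_i(z-ci)\Bigr).
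$$
Subtracting the equations for $z=1$ and $z=0$ gives $1=\beta/c+c\alpha$ in
$\F_p$.
\end{proof}

\begin{proposition}\label{prop:planes}
Every lifted plane $\Gamma$ satisfies $N(\Gamma)\le V$, and
$N(\Gamma)-n_\delta(\Gamma)\le U$ for every nonempty class $\delta$.
\end{proposition}

\begin{proof}
Let $k$ be the number of nonempty classes, so that $k\le p$ by
Lemma~\ref{lem:empty}. If at most one of them is rigid, then
$N(\Gamma)\le(p-1)+(p-1)(p-3)/2=(p-1)^2/2\le U\le V$. Otherwise, choose
$X$ and $Y$ in two nonempty rigid classes. By Lemma~\ref{lem:quadratic},
the other nonempty classes correspond to distinct nonzero roots $c$ of
$\alpha c^2-c+\beta$. Hence, $k\le4$.

Let $k\le3$. If two classes have count $p-1$, then they are rigid, and we
may choose $X$ and $Y$ in them. Then, $\alpha=\beta=0$ and $k=2$. Thus,
the nonzero counts, in decreasing order, are bounded by $(p-1,p-1)$ or by
$(p-1,p-2,p-2)$. In both cases, $N(\Gamma)\le3p-5\le V$ and
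$N(\Gamma)-n_\delta(\Gamma)\le2p-3\le U$.

Let $k=4$, so that $p\ge5$. The two roots $c,d$ satisfy $\alpha(c+d)=1$
and $\beta=\alpha cd$. Hence, $\alpha$ and $\beta$ are nonzero, and the
classes of $X$ and $Y$ have counts at most $p-2$. Suppose that the class
of $Y'=Y+mX$, where $\bar m=c$, is also rigid. In the coordinates $X,Y'$,
the value of $\alpha$ is the same, and the other two nonempty classes
correspond to the roots $-c$ and $d-c$. Therefore, $\alpha(d-2c)=1$.
Subtracting this from $\alpha(c+d)=1$ gives $3\alpha c=0$, which is
impossible. By symmetry, neither root gives a rigid class. Thus,
$N(\Gamma)\le2(p-2)+(p-3)=3p-7$, and this is at most $U\le V$ because
$U-(3p-7)=(p-3)(p-5)/2$.
\end{proof}

\section{Classes with many good forms}\label{sec:large}

In this section, we prove \eqref{eq:bounds} under an additional
hypothesis. Let $e\ge2$, let $S$ be mixed, let $Y$ be good on $S$, and let
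$X$ be a form outside the class of $Y$. We assume that there is a set
$H\subseteq\F_p$ such that
\begin{equation}\label{eq:large}
|H|>\frac{p-1}2,\qquad\text{and}\qquad
Y+phX\text{ is good}\iff\bar h\in H.
\end{equation}
Replacing $X$ by $uX+aY$, with $u$ a unit, replaces $H$ by
$\bar u^{-1}H$. So the hypothesis does not depend on $X$. Note that
$0\in H$, and that $H\ne\F_p$ by Lemma~\ref{lem:basic}(iii).

A \emph{block of level $k$} is a fibre of $Y$ modulo $p^k$. If $k<e$, it
is the union of $p$ blocks of level $k+1$, its \emph{children}. A block of
level $k$ is \emph{flat} if $X$ is constant on it modulo $p^k$, and
\emph{steep} otherwise. This too is independent of $X$, since $Y$ is
constant modulo $p^k$ on the block. The blocks of levels $0$ and $e$ are
flat. Every form is constant modulo $p^k$ on a flat block of level $k$.
By Lemma~\ref{lem:basic}(i), \emph{a flat block of level $k$ is therefore
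a whole fibre modulo $p^k$ of every good form}.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item On a block of level $k\ge1$, the form $X$ is constant modulo
$p^{k-1}$.
\item On the $p$ children of a steep block of level $k$, the form $X$
takes $p$ different values modulo $p^k$.
\item Some block is steep.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0\in H$, Lemma~\ref{lem:basic}(ii) with $s=2$ gives
$\nu(\Delta X)\ge\nu(\Delta Y)-1$ for all pairs. This proves (i).

Let $B$ be a steep block of level $k$, so that $1\le k<e$. Translate $S$
so that $B$ contains the origin. For $t\in\F_p$, let $B_t$ be the child
on which $Y\equiv p^kt\pmod{p^{k+1}}$. By (i), there is a map
$\sigma:\F_p\to\F_p$ with $X\equiv p^{k-1}\sigma(t)\pmod{p^k}$ on $B_t$.
Then,
$$
Y+phX\equiv p^k\bigl(t+\bar h\sigma(t)\bigr)\pmod{p^{k+1}}
\quad\text{on }B_t.
$$
If $\bar h\in H$, each $B_t$ is a whole fibre of this good form modulo
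$p^{k+1}$, by Lemma~\ref{lem:basic}(i). Hence, $t+\bar h\sigma(t)$ is a
permutation. Since $|H|>(p-1)/2$, Theorem~\ref{thm:RM} shows that
$\sigma$ is affine. It is not constant, because $B$ is steep, and so it is
bijective. This proves (ii).

If all blocks were flat, then $\nu(\Delta X)\ge\nu(\Delta Y)$ for all
pairs. Lemma~\ref{lem:basic}(ii) would give $H=\F_p$, which proves (iii).
\end{proof}

We now make the extremal choice. Let $j$ be the largest level of a steep
block. Let $i$ be the largest level of a flat block that contains some
steep block of level $j$. It exists, because $S$ itself is flat. Then,
$0\le i<j<e$, and we put
$$
r=j-1-i,\qquad\text{so that}\quad 0\le r\le e-2.
$$
These numbers do not depend on $X$. The next lemma is the heart of the
proof.

\begin{lemma}\label{lem:extract}
Let $X$ be any good form outside the class of $Y$. There is a lifted plane
$\Gamma\subseteq\Z_{p^2}^2$, with coordinates $x,y$, such that the
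following hold.
\begin{enumerate}
\item If $aX+p^rbY$ is good on $S$, then $ax+by$ is good on $\Gamma$.
\item If $r\ge1$, then the class of $y$ has count $p-1$ on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a steep block $B$ of level $j$ inside a flat block $C$ of level
$i$, and translate $S$ so that $B$ contains the origin. Let $F$ be the
fibre on which $X\equiv0\pmod{p^{j-1}}$. It has $p^{e-j+1}$ points. By
Lemma~\ref{lem:blocks}(i), it is the union of $p$ blocks of level $j$, one
of which is $B$. We establish three facts about these blocks.

\emph{They are all steep.} By Lemma~\ref{lem:blocks}(ii), $B$ meets each
of the $p$ fibres of $X$ modulo $p^j$ contained in $F$. A flat block of
level $j$ in $F$ would be one of these fibres, yet it would be disjoint
from $B$.

\emph{On all of them, $Y\equiv0\pmod{p^i}$.} Indeed, the flat block $C$ is
a whole fibre of $X$ modulo $p^i$. Since $i\le j-1$, it contains $F$.

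\emph{On any two of them, $Y$ has different residues modulo $p^{i+1}$.}
Take a point in each, and put $k=\nu(\Delta Y)$. Then, $k<j$, and the two
points lie in different children of a block $K$ of level $k$. Their values
of $X$ agree modulo $p^{j-1}$, and hence modulo $p^k$. By
Lemma~\ref{lem:blocks}(ii), $K$ is flat. As it contains steep blocks of
level $j$, the choice of $i$ gives $k\le i$.

On $F$, we may therefore define
$$
x=X/p^{j-1}\bmod p^2,\qquad y=Y/p^i\bmod p^2.
$$
The $p$ blocks have $p^2$ children in all, and these are flat by the
choice of $j$. Thus, $X$ and $Y$ are constant modulo $p^{j+1}$ on each
child. Since $i+2\le j+1$, each child gives a single point $(x,y)$. Let
$\Gamma$ be the set of these points. By the third fact, $\bar y$
distinguishes the $p$ blocks. By the first fact and
Lemma~\ref{lem:blocks}(ii), $\bar x$ distinguishes the children of each
block. Hence, $\Gamma$ is a lifted plane.

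Let $L=aX+p^rbY$ be good on $S$. Being flat, the $p^2$ children are whole
fibres of $L$ modulo $p^{j+1}$, so $L$ takes different residues modulo
$p^{j+1}$ on them. On $F$, we have
$$
L\equiv p^{j-1}(ax+by)\pmod{p^{j+1}}.
$$
Thus, $ax+by$ is injective on $\Gamma$, which proves (i).

If $r\ge1$, then $j\ge i+2$, and $y$ is constant on each of the $p$
blocks. In other words, $y$ is constant on every fibre of $y$ modulo $p$
in $\Gamma$. As $\bar x$ is bijective on each such fibre, $y+phx$ is good
exactly when $\bar h\ne0$. This proves (ii).
\end{proof}

\begin{example}
Let $e\ge3$, and consider the digit rotation of
\cite[Example~4.23]{Gaps}. Its graph is given by $X=u+p^{e-1}t$ and
$Y=pu+t$, where $0\le u<p^{e-1}$ and $0\le t<p$. Here,
$H=\F_p\setminus\{-1\}$, and all blocks of levels $1,\dots,e-1$ are steep.
Thus, $j=e-1$, $i=0$ and $r=e-2$. The fibre $F$ consists of the points
with $u=p^{e-2}v$, and $\Gamma=\{(v+pt,\,t):0\le v,t<p\}$.
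\end{example}

\begin{proposition}\label{prop:large}
A mixed set $S$ with the property \eqref{eq:large} satisfies
\eqref{eq:bounds}.
\end{proposition}

\begin{proof}
The class of $Y$ has count $|H|p^{e-2}\le(p-1)p^{e-2}$. If all other
classes are empty, we are done. So assume that some form $X$ outside this
class is good.

Let $r=0$. By Lemma~\ref{lem:extract}(i), reducing the coefficients modulo
$p^2$ sends good forms on $S$ to good forms on $\Gamma$. This reduction
respects classes, and each form has $p^{e-2}$ preimages. Hence,
$n_\delta(S)\le p^{e-2}n_\delta(\Gamma)$ for every $\delta$. In
particular, a class that is nonempty on $S$ is nonempty on $\Gamma$. Now
Proposition~\ref{prop:planes} gives \eqref{eq:bounds}.

Let $r\ge1$. Divide each class into groups of forms with proportional
reductions modulo $p^r$. Consider a group outside the class of $Y$ that
contains a good form, and apply Lemma~\ref{lem:extract} with this form as
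$X$. The group consists of the forms $X+p^rbY$ with $b\in\Z_{p^{e-r}}$,
and all residues of $b$ modulo $p^2$ occur equally often, since
$e-r\ge2$. The $p^2$ forms $x+by$ lie outside the class of $y$. By
Proposition~\ref{prop:planes} and Lemma~\ref{lem:extract}(ii), at most
$V-(p-1)$ of them are good on $\Gamma$. By Lemma~\ref{lem:extract}(i), the
proportion of good forms in the group is at most $(V-p+1)/p^2$. This holds
for every group outside the class of $Y$. Therefore, every other class has
count at most $\theta p^{e-2}$, where
$$
\theta=\frac{V-p+1}p\le p-1.
$$
By Lemma~\ref{lem:empty}, at most $p$ classes are nonempty. Hence,
$$
\frac{N(S)}{p^{e-2}}\le p-1+(p-1)\theta=V-\theta,\qquad
\frac{N(S)-n_\delta(S)}{p^{e-2}}\le p-1+(p-2)\theta=V-2\theta
$$
for every nonempty class $\delta$. For $p=3$, we have $V-2\theta=8/3<U$.
For $p\ge5$, we have $2\theta=(p-1)(p-2)/p\ge(p-1)/2=V-U$. This proves
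\eqref{eq:bounds}.
\end{proof}

\section{Induction on the exponent}\label{sec:induction}

It remains to show that a mixed set either has small counts in all classes
or has the property \eqref{eq:large}.

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
For $e=1$, there are no mixed sets. Let $e\ge2$, assume the theorem for
$e-1$, and let $S$ be mixed. If every count is at most $Vp^{e-3}$, then
\eqref{eq:bounds} follows from Lemma~\ref{lem:empty} and the inequality
$(p-1)V/p\le U$.

Otherwise, choose a good form $Y$ in a class whose count $n$ exceeds
$Vp^{e-3}$, and a form $X$ outside this class. For $0\le z<p$, define the
\emph{slice}
$$
S_z=\Bigl\{\Bigl(X\bmod p^{e-1},\ \frac{Y-z}p\Bigr):
(X,Y)\in S,\ Y\equiv z\pmod p\Bigr\}\subseteq\Z_{p^{e-1}}^2,
$$
and denote its coordinates by $x,y$. It has $p^{e-1}$ points, because $Y$
is good. On the corresponding points of $S$, we have $Y+phX=z+p(y+hx)$.
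Hence, $Y+phX$ is good on $S$ if and only if $y+hx$ is good on every
slice. In particular, $N(S_z)\ge n>Vp^{e-3}$ for every $z$. By the
induction hypothesis, no slice is mixed.

The class of $y+hx$ is determined by $\bar h$. Consequently, there is a
set $H\subseteq\F_p$ such that $Y+phX$ is good exactly when
$\bar h\in H$. Its size is $|H|=n/p^{e-2}>V/p\ge(p-1)/2$. Thus,
\eqref{eq:large} holds, and Proposition~\ref{prop:large} completes the
proof.
\end{proof}

\section{Remaining questions}\label{sec:questions}

For $p\ge5$, the exact maximum of $|D_{p^e}(f)|$ over the permutations
that are not congruence-preserving is the subject of
\cite[Question~10.1]{Gaps}, and our argument does not determine it. The
sharper bounds for powers of $5$ and the gap theorems for composite moduli
in \cite[Sections~8 and~9]{Gaps} are separate results, which we have not
reproved. The hypothesis $|H|>(p-1)/2$ is used only in
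Lemma~\ref{lem:blocks}(ii), to make the map $\sigma$ affine. It would be
interesting to know whether a version of Lemma~\ref{lem:extract} for
smaller sets $H$ leads to better bounds.

\end{document}
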